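\documentclass[11pt,leqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,bbm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbbm 1}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KK}{\mathbf K}
\newcommand{\pur}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\renewcommand{\AA}{\mathbb A}
\newcommand{\on}{\text{ on }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
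\numberwithin{equation}{thm}

\title{Frobenius weights and absolute purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the rational motivic sphere spectrum is absolutely pure.
The cone of a fundamental class vanishes in characteristic zero by Popescu's theorem,
and algebraic K-theory annihilates it by Quillen's d\'evissage.
A Frobenius weight argument shows that, in positive characteristic,
K-theory annihilates no non-zero rational spectrum.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Introduction}

\emph{Absolute purity} asserts that the cohomology of a regular scheme with support in a
regular closed subscheme is the cohomology of that subscheme, twisted by the normal bundle.
For \'etale cohomology it was conjectured by Grothendieck and established by
Thomason \cite{Tho} and Gabber \cite{Fuj}. Cisinski and D\'eglise proved it for algebraic
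K-theory and rational motivic cohomology \cite[Thms.~13.6.3 and 14.4.1]{CD}, and
D\'eglise conjectured it for the motivic sphere spectrum \cite{Deg}.

The case of the rational sphere $\un_\QQ$ is the main theorem of D\'eglise, Fasel, Jin and
Khan in \cite{DFJK1}. They work over $\ZZ[1/2]$, and use their Borel isomorphism to make
$\un_\QQ$ a retract of rational hermitian K-theory. In \cite{DFJK2} they give a second proof,
valid over $\ZZ$, which is the simplest one we know. It treats separately the two factors of
Morel's decomposition of $\un_\QQ$. The minus part vanishes in positive characteristic, by
Morel's computation of the endomorphisms of the sphere, so that Popescu's theorem applies to it.
The plus part is identified with Beilinson motivic cohomology \cite[Thm.~16.2.13]{CD},
which is cut out of rational K-theory by Adams operations \cite{Riou} and inherits purity
from it.\footnote{According to \cite{Laz}, Jin has recently obtained a finer statement, in which
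only the positive residue characteristics are inverted. We have not seen that proof.
Our argument does not give this refinement.}

\bigskip

This note gives a proof, over $\ZZ$, in which the sphere is neither decomposed nor identified
with another spectrum (Theorem~\ref{thm:main}). For a closed immersion $i:Z\to X$ of regular
schemes, let $C_i\in\SH(Z)$ be the cone of the fundamental class. We must show that $C_i$
vanishes rationally. This is a local question, and three facts settle it:
\begin{enumerate}
\item $C_i$ vanishes on the characteristic zero fibre of $Z$;
\item $\KGL\otimes C_i=0$;
\item on an $\FF_p$-scheme, a rational spectrum $M$ with $\KGL\otimes M=0$ is zero.
\end{enumerate}
The first comes from Popescu's theorem and the second from Quillen's d\'evissage;
both theorems are already needed in the second proof above.
The third replaces all the structure theory of the rational sphere, and it is elementary.
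Frobenius commutes with every map and its square acts on $\PP^1$ as $p^2$,
so over $\FF_p$ there are no rational maps between spheres of different weights.
Hence $\un_\QQ$ has Chern classes over $\FF_p$, and these detect the powers of the Bott class.

We thus use no hermitian K-theory, no motivic cohomology, no Adams operations, and none of
Morel's theorems on the sphere. The ring structure of $\KGL$ is not needed either.
We also recover purity for cellular and for dualizable rational spectra
(Corollary~\ref{cor:dualizable}). The Borel isomorphism and the integral results of \cite{DFJK1}
on hermitian K-theory and Witt theory are neither used nor reproved.

Several ideas are borrowed. The separation of the characteristic zero fibre and the use of
Popescu's theorem follow \cite{DFJK2}. Fact (2) amounts to \cite[Thm.~13.6.3]{CD}; we prove
the case we need with the deformation criterion of \cite{Deg}. The reduction to principal
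divisors also appears in \cite[Lem.~8.4.1]{CHN}. Frobenius weight arguments are classical in
K-theory, and the action of Frobenius on $\SH$ is studied in \cite{RS}. The Artin--Schreier map
is a familiar tool for \'etale motives in characteristic $p$, see \cite[App.~A]{Bac}.
The statements of Section~\ref{sec:frob} could be deduced from known, much deeper results
(\cite[\S\S14 and 16]{CD}, see also \cite{Hoy2}). What we contribute is their direct proof,
and the observation that (3) is all that absolute purity requires of them.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} states the standard facts we use on fundamental classes and K-theory,
and draws two formal consequences. Section~\ref{sec:frob} proves (3).
Section~\ref{sec:purity} proves (1) and (2), and then the theorem.

\subsection*{Conventions}

Schemes are noetherian of finite Krull dimension. We do not assume that $2$ is invertible,
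nor that ample families of line bundles exist. We put $T=(\PP^1,\infty)$ and omit
$\Sigma^\infty$, so that $T^n=\un(n)[2n]$ in $\SH(S)$. We write $[M,N]$ for groups of morphisms,
and $M_\QQ=M\otimes\un_\QQ$. The category $\SH(S)$ has as compact \emph{generators} the objects
$Y_+\otimes T^b[a]$, for $Y$ an affine scheme smooth over $S$ and $a,b\in\ZZ$.

We freely use the six operations, with localization and homotopy invariance, and the strong
dualizability of smooth projective schemes \cite[\S2.4]{CD}. We also use \emph{continuity}
(\cite[\S4.3]{CD}, \cite[App.~C]{Hoy1}): if $S=\lim S_\alpha$ is a cofiltered limit with affine
transition maps, then each generator of $\SH(S)$ comes from some $S_\alpha$, and
$[P_S,M_S]=\colim_\beta\,[P_{S_\beta},M_{S_\beta}]$ for $P,M\in\SH(S_\alpha)$ with $P$ compact.

\section{Basics on fundamental classes and K-theory}\label{sec:basics}

\begin{num}\label{num:pur}
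Let $f:Y\to X$ be a smoothable lci morphism with cotangent complex $L_f$, and let $\E\in\SH(X)$.
The \emph{purity transformation} of \cite{DJK} is a natural map
\[
\pur_f(\E):\Th(L_f)\otimes f^*\E\to f^!\E,
\]
and $\pur_f(\un)$ is the \emph{fundamental class} of $f$.
It has the following properties \cite[\S\S2.5, 3.3 and 4.3]{DJK}.
\begin{itemize}
\item[(P1)] If $f$ is smooth, then $\pur_f$ is invertible.
\item[(P2)] If $f$, $g$ and $gf$ are smoothable and lci, then $\pur_{gf}(\E)$ is the composite of
 a Thom twist of $\pur_f(g^*\E)$ with $f^!\pur_g(\E)$.
\item[(P3)] Let $f':Y'\to X'$ be a Tor-independent base change of $f$ along $g:X'\to X$, and let
 $h:Y'\to Y$ be the projection. Then $\pur_{f'}(g^*\E)$ is the composite of $h^*\pur_f(\E)$ with
 the exchange map $h^*f^!\E\to f'^!g^*\E$.
\item[(P4)] The map $\pur_f(\E)$ is the composite of $\pur_f(\un)\otimes f^*\E$ with the canonical
 map $f^!\un\otimes f^*\E\to f^!\E$.
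\end{itemize}
By (P1) and (P2), if $o:S\to\AA^1_S$ is the zero section, then $\pur_o(\E)$ is invertible for
every $\E$ pulled back from $S$.
\end{num}

\begin{df}
The \emph{defect} of a regular closed immersion $i:Z\to X$ is the cone $C_i\in\SH(Z)$ of
$\pur_i(\un)$.
\end{df}

We denote by $j$ the complementary open immersion. Since $i_*$ is conservative, the objects
$i^*P$, for $P$ a generator of $\SH(X)$, generate $\SH(Z)$. Call an object
\emph{ind-dualizable} if it lies in the localizing subcategory generated by the strongly
dualizable objects. For example, $\un_\QQ$ is ind-dualizable.

\begin{lm}\label{lm:linear}
If $\E\in\SH(X)$ is ind-dualizable, the cone of $\pur_i(\E)$ is $C_i\otimes i^*\E$.
The same holds with $\SH(X)_\QQ$ in place of $\SH(X)$.
\end{lm}
\begin{proof}
By (P4), we must show that $i^!\un\otimes i^*\E\to i^!\E$ is invertible. For $P$ compact,
$i_*i^*P$ is the cone of $j_!j^*P\to P$ and so is compact. Hence $i^!$ preserves sums, and we may
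assume that $\E$ has a dual $\E^\vee$. For any $M$, the projection formula then gives
\[
[M,i^!\un\otimes i^*\E]=[i_*(M\otimes i^*\E^\vee),\un]=[i_*M\otimes\E^\vee,\un]=[M,i^!\E].
\]
The same proof applies in $\SH(X)_\QQ$.
\end{proof}

\begin{lm}\label{lm:basechange}
Let $g:X'\to X$ be a cofiltered limit of smooth morphisms $g_\alpha:X_\alpha\to X$, with the
$X_\alpha$ affine. Let $i':Z'\to X'$ be the base change of $i$. Then $C_{i'}\simeq C_i|_{Z'}$.
\end{lm}
\begin{proof}
As $g$ is flat, (P3) reduces us to showing that $(i^!\un)|_{Z'}\to i'^!\un$ is invertible.
By localization, this means that $g^*j_*\un\to j'_*\un$ is invertible. Let $P$ be a generator of
$\SH(X')$, pulled back from $P_\alpha\in\SH(X_\alpha)$. Continuity, smooth base change and
continuity again give
\[
[P,g^*j_*\un]=\colim_\beta\,[P_\beta,g_\beta^*j_*\un]
=\colim_\beta\,[j_\beta^*P_\beta,\un]=[j'^*P,\un]=[P,j'_*\un].\qedhere
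\]
\end{proof}

\begin{num}\label{num:KGL}
Let $\KK=\ZZ\times\Gr$ be the increasing union of the smooth projective schemes
$\KK_m=\{-m,\dots,m\}\times\Gr(m,2m)$, pointed in the component of $0$.
We need three classical facts.
\begin{itemize}
\item[(K1)] (\cite[\S4, Thm.~3.13]{MV}, \cite[\S6.2]{Voe}, \cite[\S13.1]{CD})
 Over a regular base, $\KK$ represents $K_0$ on smooth schemes in the unstable homotopy category,
 by pullback of the tautological classes. The spectrum $\KGL$ is defined over $\ZZ$, and elsewhere
 by pullback. All its spaces are $\KK$, and its bonding map $\sigma:T\wedge\KK\to\KK$ represents
 the product with $[\OO(-1)]-1$.\footnote{The opposite sign convention would only change a sign in
 Proposition~\ref{prop:bott}.}
\item[(K2)] (\cite[\S\S13.2 and 13.4]{CD})
 For $Y$ regular and $W\subset Y$ closed, there are isomorphisms
 \[
 [\,Y/(Y-W)\otimes T^b[a],\KGL_Y]\simeq K_a(Y\on W),
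 \]
 compatible with pullback along all morphisms of regular schemes.
\item[(K3)] (\cite[\S\S6--7]{Qui}, \cite[\S3]{TT})
 For a closed immersion $W\to Y$ of regular affine schemes, direct image gives isomorphisms
 $K_a(W)\simeq K_a(Y\on W)$, compatible with Tor-independent base change.
 Moreover $K_a(W)\simeq K_a(\AA^1_W)$.
\end{itemize}
By (K1), we have
\begin{equation}\label{eq:KGL}
\KGL=\colim_n\ \KK\otimes T^{-n}.
\end{equation}
In particular $\KGL$ is ind-dualizable. Let $b_0:S^0\to\KK$ classify $1\in K_0$, and define
$b_n:T^{\wedge n}\to\KK$ by $b_{n+1}=\sigma\circ(T\wedge b_n)$. By construction, the maps
$b_n\otimes T^{-n}:\un\to\KK\otimes T^{-n}$ are compatible with the transition maps of
\eqref{eq:KGL}.
\end{num}

\section{Rational Frobenius weights}\label{sec:frob}

\begin{num}\label{num:frob}
Until Corollary~\ref{cor:conservative}, the base is $k=\FF_p$. For a pointed simplicial presheaf
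$M$ on smooth $k$-schemes, let $\phi_M:M\to M$ be given on $M(U)$ by pullback along the absolute
Frobenius of $U$. These maps commute with all morphisms of presheaves, and therefore with all
morphisms of the pointed unstable motivic homotopy category. One has
$\phi_{M\wedge N}=\phi_M\wedge\phi_N$. On a constant presheaf $\phi$ is the identity, and on $T$
it is $x\mapsto x^p$.
\end{num}

\begin{lm}\label{lm:frob}
In $\SH(k)$, one has $\phi_T^2=p^2$.
\end{lm}
\begin{proof}
The polynomials $\lambda x-x^p$ form a pointed $\AA^1$-homotopy of endomorphisms of $T$, from
$-x^p$ to $\wp(x)=x-x^p$. The map $-x^p$ composed with itself is $\phi_T^2$. So it is enough to
show that $\wp=p$ in $\SH(k)$.

For $a\in k$, let $q_a:T\to Q_a=\PP^1/(\PP^1-a)$ be the quotient map. It is invertible, because
$\PP^1-a$ is contractible. The zeros of $\wp$ are the $p$ points of $k$, and excision gives
$\PP^1/(\PP^1-k)\simeq\bigoplus_aQ_a$. Therefore
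\[
q_0\circ\wp=\sum_{a\in k}\wp_a\circ q_a,
\]
where $\wp_a:Q_a\to Q_0$ is induced by $\wp$ on a neighbourhood of $a$ containing no other zero.
Put $y=x-a$, so that $\wp=y(1-y^{p-1})$. On the open subset of $\AA^2$ where
$1-\lambda y^{p-1}$ is invertible, the function $y(1-\lambda y^{p-1})$ vanishes exactly along the
line $y=0$. By excision, it defines a homotopy $Q_a\wedge\AA^1_+\to Q_0$ between $\wp_a$ and the
translation $x\mapsto x-a$. Translations of $T$ are homotopic to the identity, so
$\wp_a\circ q_a=q_0$. Hence $q_0\circ\wp=p\,q_0$.
\end{proof}

\begin{prop}\label{prop:weights}
In $\SH(k)$, one has $[T^a[m],T^b_\QQ]=0$ for all integers $a,b,m$ with $a\neq b$.
\end{prop}
\begin{proof}
By compactness, we must show that every $f:T^a[m]\to T^b$ is torsion. Stable maps between compact
pointed spaces are colimits of unstable ones under $T$-suspension \cite[Thm.~5.2]{Voe}. So a
suspension of $f$ comes from an unstable map
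\[
S^r\wedge T^{\wedge(a+N)}\to S^s\wedge T^{\wedge(b+N)}.
\]
This map commutes with $\phi^2$. Lemma~\ref{lm:frob} gives $p^{2(a+N)}f=p^{2(b+N)}f$.
\end{proof}

\begin{num}\label{num:newton}
The cone of $\PP^{m-1}\to\PP^m$ is $T^m$. The obstruction to extending a map
$\PP^{m-1}\to T_\QQ$ to $\PP^m$ thus lies in $[T^m[-1],T_\QQ]$, which is zero for $m\geq2$.
So the canonical map $\PP^1=T\to T_\QQ$ extends to $\PP^\infty$. In other words, $\un_\QQ$ is
\emph{oriented} over $k$.

Put $A^r(Y)=[Y_+,T^r_\QQ]$, for $Y$ smooth and quasi-projective. The theory of oriented ring spectra
\cite[\S2.1]{Deg} provides the following. The ring $A^*(Y)$ is commutative.\footnote{Let
$\tau\in A^0(k)$ be given by the switch of $T\otimes T$. On $\PP^2$ the orientation class $c$
satisfies $c^2=\tau c^2$, so $\tau=1$ by the projective bundle theorem.}
Vector bundles have Chern classes $c_r(V)\in A^r(Y)$, which are compatible with pullback, vanish
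for $r$ above the rank, and satisfy the Whitney formula. The class $c_1(\OO(-1))$ on $\PP^1$ is
the canonical map $\PP^1_+\to T\to T_\QQ$.

For $n\geq1$, the $n$-th Newton polynomial in the Chern classes is additive by the Whitney formula.
It defines natural homomorphisms
\[
s_n:K_0(Y)\to A^n(Y),\qquad s_n([L])=c_1(L)^n\ \text{ for a line bundle }L.
\]
Their values on the tautological classes of the $\KK_m$ are compatible and vanish at the base
point. So they extend to a map $s_n:\KK\to T^n_\QQ$ in $\SH(k)$. If $f:Y_+\to\KK$ classifies
$\xi\in K_0(Y)$, then $s_n\circ f=s_n(\xi)$. Indeed, by Jouanolou's device we may assume $Y$ affine,
and then $f$ is represented by a morphism of schemes $Y\to\KK_m$.
\end{num}

The next computation is the same as in topology.

\begin{prop}\label{prop:bott}
For $n\geq1$, the composite $s_n\circ b_n:T^n\to T^n_\QQ$ is $n!$ times the canonical map.
\end{prop}
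\begin{proof}
Let $Y=(\PP^1)^n$, let $L_r$ be the pullback of $\OO(-1)$ from the $r$-th factor, and put
$x_r=c_1(L_r)$. In $\SH(k)$ we have $Y_+=(\un\oplus T)^{\otimes n}$, and the collapse map
$q:Y_+\to T^n$ is the projection onto the top summand. The class $x_1\cdots x_n$ is $q$ followed by
the canonical map. By (K1), $b_n\circ q$ classifies $\prod_r([L_r]-1)$.

By Proposition~\ref{prop:weights}, an element of $A^1(Y)$ is determined by its restrictions to the
$n$ coordinate axes through the base point. Hence
$c_1(\bigotimes_{r\in J}L_r)=\sum_{r\in J}x_r$ for every $J\subset\{1,\dots,n\}$.
By inclusion and exclusion,
\[
s_n\circ b_n\circ q=\sum_J(-1)^{n-|J|}\Big(\sum_{r\in J}x_r\Big)^n=n!\,x_1\cdots x_n.
\]
As $q$ is a split epimorphism, the result follows.
\end{proof}

\begin{cor}\label{cor:conservative}
Let $S$ be an $\FF_p$-scheme and $M\in\SH(S)$ a rational spectrum.
If $\KGL\otimes M=0$, then $M=0$.
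\end{cor}
\begin{proof}
Pull Proposition~\ref{prop:bott} back to $S$. It shows that each of the maps
$M\to\KK\otimes T^{-n}\otimes M$ induced by $b_n$ has a retraction, induced by $s_n/n!$.
For $P$ compact, the group $[P,M]$ therefore injects into
\[
\colim_n\,[P,\KK\otimes T^{-n}\otimes M]=[P,\KGL\otimes M]=0.\qedhere
\]
\end{proof}

\section{Absolute purity}\label{sec:purity}

\begin{num}\label{num:local}
A spectrum $\E\in\SH(S)$ satisfies \emph{absolute purity} if $\pur_f(\E_X)$ is invertible for every
smoothable morphism $f:Y\to X$ of regular $S$-schemes \cite[4.3.11]{DJK}.

We begin with the local case. In the next two propositions, $(R,\mathfrak m)$ is a regular local
ring, $t\in\mathfrak m-\mathfrak m^2$, and $i$ is the immersion of $Z=\spec R/t$ in $X=\spec R$.
We write $Z_\QQ=Z\times\spec\QQ$.
\end{num}

Popescu's theorem (\cite{Pop}, \cite[Tag 07GC]{Stacks}) states that a flat homomorphism of
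noetherian rings with geometrically regular fibres is a filtered colimit of smooth homomorphisms.

\begin{prop}\label{prop:zero}
The restriction of $C_i$ to $Z_\QQ$ is zero.
\end{prop}
\begin{proof}
Map $\ZZ[x]$ to $R$ by $x\mapsto t$. Let $B=\ZZ[x]_{(x)}$, a discrete valuation ring with
uniformizer $x$ and residue field $\QQ$. The ring $R'=R\otimes_{\ZZ[x]}B$ is a localization of $R$,
and $\spec R'/t=Z_\QQ$. Let $i':Z_\QQ\to\spec R'$ be the immersion.

Since $t$ is a non-zero-divisor, $R'$ is flat over $B$. Its fibres $R'/t$ and $R'[1/t]$ are regular
and lie over fields of characteristic zero, so they are geometrically regular. By Popescu's theorem,
$R'$ is a filtered colimit of smooth $\ZZ[x]$-algebras. Now $i'$ is the base change both of $i$ and
of the zero section $o$ of $\AA^1_\ZZ$, and Lemma~\ref{lm:basechange} applies to both. Thus
$C_i|_{Z_\QQ}\simeq C_{i'}\simeq C_o|_{Z_\QQ}$, and $C_o=0$ by Paragraph~\ref{num:pur}.
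\end{proof}

\begin{prop}\label{prop:K}
One has $\KGL\otimes C_i=0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:linear}, we must show that $\pur_i(\KGL)$ is invertible. Consider the deformation
to the normal cone $D=\spec R[u,v]/(uv-t)$. It is integral, and the equation $u=0$ defines a
closed immersion $\tilde\imath:\AA^1_Z\to D$. The scheme $D$ is regular, since this Cartier divisor
is regular and its complement is $\mathbb G_{m,X}$.

For $e=0,1$, let $X_e\subset D$ be the fibre $v=e$. The base change $i_e:Z\to X_e$ of
$\tilde\imath$ is Tor-independent. We have $i_1=i$, while $i_0$ is the zero section of
$X_0=\AA^1_Z$. The function $u$ trivializes the three normal bundles. Let $\pi:\AA^1_Z\to Z$ be the
projection. By (P3), restriction to $v=e$ gives commutative squares in $\SH(Z)$:
\[
\begin{tikzcd}
\pi_*\pi^*(T^{-1}\otimes\KGL_Z)\ar[r,"\sim"]\ar[d,"\pi_*\pur_{\tilde\imath}"']
 & T^{-1}\otimes\KGL_Z\ar[d,"\pur_{i_e}"]\\
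\pi_*\tilde\imath^{\,!}\KGL_D\ar[r,"\rho_e"] & i_e^!\KGL_{X_e}.
\end{tikzcd}
\]
The top map is invertible by homotopy invariance.

We claim that $\rho_e$ is invertible. It suffices to test this on the objects
$i^*(Y_+\otimes T^b[a])$, with $Y$ affine and smooth over $X$. Put $W=Y\times_XZ$.
By adjunction, localization and (K2), the resulting map is the pullback
\[
K_a(Y\times_XD\on\AA^1_W)\to K_a(Y\times_XX_e\on W).
\]
By (K3), this is the restriction $K_a(\AA^1_W)\to K_a(W)$ to the section $v=e$, which is bijective.
This proves the claim.

Now $\pur_{i_0}(\KGL)$ is invertible by Paragraph~\ref{num:pur}. The square for $e=0$ shows that
$\pi_*\pur_{\tilde\imath}(\KGL)$ is invertible. The square for $e=1$ then shows that $\pur_i(\KGL)$
is invertible.
\end{proof}

\begin{thm}\label{thm:main}
The rational sphere spectrum satisfies absolute purity over $\spec\ZZ$. That is, for every smoothable
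morphism $f:Y\to X$ of regular schemes, the map
\[
\pur_f:\Th(L_f)\otimes\un_{Y,\QQ}\to f^!\un_{X,\QQ}
\]
is an isomorphism.
\end{thm}
\begin{proof}
By (P1) and (P2), we may assume that $f$ is a closed immersion $i:Z\to X$. By
Lemma~\ref{lm:linear}, the assertion is then that $C=(C_i)_\QQ$ is zero.

For $P\in\SH(Z)$ compact, $U\mapsto\Maps(P|_U,C|_U)$ is a Zariski sheaf of spectra on $Z$.
As $Z$ is noetherian of finite dimension, this sheaf vanishes if its stalks do \cite{BG}.
By continuity and Lemma~\ref{lm:basechange}, we may therefore assume that $X$ is local.
The ideal of $Z$ is then generated by part of a regular system of parameters. So (P2) reduces us to
the situation of Paragraph~\ref{num:local}.

By Proposition~\ref{prop:zero}, $C$ vanishes on $Z_\QQ$. If the residue characteristic of $R$ is
zero, then $Z_\QQ=Z$ and we are done. If it is $p>0$, then $Z_\QQ$ is the open complement of
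$Z_p=Z\times\spec\FF_p$. Proposition~\ref{prop:K} gives $\KGL\otimes C|_{Z_p}=0$, so $C|_{Z_p}=0$ by
Corollary~\ref{cor:conservative}. By localization, $C=0$.
\end{proof}

\begin{cor}\label{cor:dualizable}
Let $S$ be a scheme. Every ind-dualizable object $\E$ of $\SH(S)_\QQ$ satisfies absolute purity.
This applies in particular to strongly dualizable rational spectra and to cellular rational spectra.
\end{cor}
\begin{proof}
Again it suffices to treat a closed immersion $i:Z\to X$ of regular $S$-schemes. The pullback $\E_X$
is ind-dualizable. By Lemma~\ref{lm:linear}, the cone of $\pur_i(\E_X)$ is $(C_i)_\QQ\otimes\E_Z$,
which is zero by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
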